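\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\rk}{rank}

\title{The Limits of Efficient Rank Decomposition \\ via Interleaved Codes and Consensus Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank decomposition was introduced by Oum and Seymour, and extends split decomposition from cuts of rank one to cuts of any rank. This paper asks how well it can be approximated in polynomial time. We show that no polynomial-time algorithm approximates the rank-width of an $n$-vertex graph within a factor $n^{c/\log\log n}$, for some $c>0$, if decoding random interleaved codes from burst errors is subexponentially hard. This hypothesis is a strengthening of Learning Parity with Noise. The bound also holds for linear rank-width, for the branch-width of binary matroids, and for the trellis complexity of binary codes. It separates these parameters from treewidth, which has an $O(\sqrt{\log n})$-approximation. We also show why the usual route through NP-hardness is closed: if one-way functions exist, then no witness-preserving reduction proves it NP-hard to approximate rank-width within a factor $c'\log n$, for a sufficiently large constant $c'$. This rests on an unconditional theorem. Many rank-decompositions of width $k$ can be merged into one of width $O(k\log k)$ that does not depend on any single one of them.
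\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

A \emph{split} of a connected graph is a non-trivial cut whose adjacency matrix has rank one. Cunningham proved that a single canonical tree represents all splits~\cite{Cun82}. Gioan, Paul, Tedder and Corneil built this tree one vertex at a time in almost linear time~\cite{GPTC14}, and Paul and Rutter made their approach linear, obtaining linear-time circle graph recognition~\cite{PR25}. As pointed out in~\cite{GPTC14}, split decomposition is the first level of the theory of \emph{rank-width}~\cite{OS06}, where cuts of rank $k$ are allowed. Rank-width does for dense graphs what treewidth does for sparse ones; see~\cite{Oum17} for a survey. The natural question is how much of the efficiency available for $k=1$ survives as $k$ grows.

For fixed $k$, nearly all of it does. Oum and Seymour find a decomposition of width $3k+1$ in time $8^kn^{O(1)}$~\cite{OS06}. Korhonen and Soko\l owski find an optimal one in almost linear time~\cite{KS24}, and fixed-parameter tractability now extends to all connectivity functions~\cite{KO26}. These algorithms are at least exponential in $k$. For treewidth, one can avoid that cost by accepting width $O(k\sqrt{\log k})$, as shown by Feige, Hajiaghayi and Lee~\cite{FHL08}. One would like a similar result for rank-width.

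The lower bounds we know of do not exclude it. Constant ratios for treewidth and branch-width were ruled out under the Small Set Expansion hypothesis~\cite{WAPL14}; see Bonnet~\cite{Bon26} for the recent constant-factor hardness. Such results transfer to rank-width through incidence graphs~\cite{Oum08}, but by~\cite{FHL08} a bound obtained in this way cannot exceed $O(\sqrt{\log k})$. Svitkina and Fleischer proved polynomial lower bounds for submodular cut problems~\cite{SF11}, but only for functions hidden behind an oracle.

This paper gives an almost polynomial lower bound for explicitly given graphs. Under a decoding hypothesis, it is impossible in polynomial time to distinguish
\[
\text{linear rank-width at most } n^{1-c/\log\log n}
\qquad\text{from}\qquad
\text{rank-width at least } n/4,
\]
even for bipartite graphs (Theorem~\ref{th:main}). In particular, rank-width has no polylogarithmic approximation. The hard graphs come from Algorithm~\ref{alg:over}. Each of its steps is undetectable under the hypothesis, and each round lowers a bound on the width by a constant factor.

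\begin{algorithm}[h]
\KwIn{Parameters $t,q,T$.}
\KwOut{A bipartite graph on $n=(8t)^T$ vertices.}
make each of the $n$ coordinates a piece\;
\For{$j=0$ \KwTo $T-1$}{
group the pieces and impose random linear conditions inside the groups, using Algorithm~\ref{alg:round}\;
}
choose a random code $C$ of dimension $n/2$ obeying all the conditions\;
\KwRet{the fundamental graph of $C$}\;
\caption{Generating a graph of hidden small rank-width}\label{alg:over}
\end{algorithm}

This is not an NP-hardness result, and Hypothesis~\ref{hyp} is formulated here. It combines two existing strengthenings of Learning Parity with Noise (LPN)~\cite{BFKL93,Ale03}: errors with a common support, as in interleaved decoding~\cite{PHL22} and learning subspaces with noise~\cite{DKL09}, and coefficients from a ring, as in~\cite{IPS09}. We do not know how to derive it from LPN itself.

Our second result explains why one should not expect an ordinary NP-hardness proof instead. Most gap reductions, including the standard ones based on PCPs, translate solutions efficiently in both directions. If one-way functions exist, no such reduction separates rank-width $k$ from rank-width $c'k\log (k+1)$ (Theorem~\ref{th:barrier}). The reason generalizes a feature of the split-tree. There, two splits cross only inside a degenerate node, and all their Boolean combinations still have rank at most one. We prove that every Boolean combination of $h$ cuts of rank $k$ has rank at most $2hk$. It follows that different good decompositions of a graph can be merged into a \emph{consensus}, from which no individual one can be recovered.

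Sections~\ref{sec:cross} and~\ref{sec:consensus} prove the second result, and Sections~\ref{sec:construction} and~\ref{sec:analysis} the first. The two parts can be read independently. The consensus algorithm runs the procedure of Oum and Seymour~\cite{OS06} with a discrete form of hyperplane rounding~\cite{GW95}. Using signatures against algorithms that are insensitive to a single input is an idea from differential privacy~\cite{DNRRV09,UV11}. Mazor and Pass gave a cryptographic barrier to witness-preserving reductions for circuit minimization~\cite{MP24}. Hiding noise vectors inside a random code goes back to Alekhnovich~\cite{Ale03}.

%----------------------------------------------------------------------
\section{Preliminaries}

Graphs are simple and undirected, with vertex set $V$ and $n=|V|\ge 2$. We write $\overline X$ for $V\setminus X$. All linear algebra is over the two-element field $\F$, and $\log$ is the binary logarithm. Circuits may use random bits. The \emph{advantage} of a circuit on two distributions is the absolute difference of its acceptance probabilities.

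\subsection{Rank decomposition}

The \emph{cut-rank} $\rho(X)$ of $X\subseteq V$ is the rank of the submatrix of the adjacency matrix with rows $X$ and columns $\overline X$. It satisfies $\rho(\emptyset)=0$, $\rho(\{v\})\le 1$ and $\rho(X)=\rho(\overline X)$, and it is \emph{submodular}~\cite{OS06}:
\[
\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y).
\]
Hence $\rho$ is subadditive, and $|\rho(X)-\rho(Y)|\le|X\triangle Y|$.

\begin{definition}[\cite{OS06}]
A \emph{rank-decomposition} is a tree with leaf set $V$ whose other vertices have degree three. Each tree-edge \emph{displays} the two sets of leaves that it separates. The \emph{width} is the largest cut-rank of a displayed set, and the \emph{rank-width} of the graph is the smallest possible width. The \emph{linear rank-width} is the minimum, over all orderings of $V$, of the largest cut-rank of a prefix.
\end{definition}

Rank-width is at most linear rank-width. A set $X$ is \emph{balanced} for $W\subseteq V$ if $|W|/3\le|X\cap W|\le 2|W|/3$.

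\begin{remark}\label{rem:balanced}
If $|W|\ge2$, then every rank-decomposition displays a set that is balanced for $W$.
\end{remark}

Indeed, otherwise orient each tree-edge towards the side holding more than two thirds of $W$. The tree has a sink, but neither a leaf nor a vertex of degree three can be one.

For $S\subseteq W$, let $\kappa_W(S)=\min\{\rho(Z): Z\cap W=S\}$. A minimizer can be found in deterministic polynomial time by submodular function minimization~\cite{GLS81}. We call $S$ \emph{useful} if $\kappa_W(S)<\min(|S|,|W\setminus S|)$. The next lemma is the basic step of Oum and Seymour's algorithm.

\begin{lemma}[\cite{OS06}]\label{lem:OS}
Let $W\subseteq\overline X$ index a column basis of the matrix defining $\rho(X)$. Let $S\subseteq W$ be useful, and let $Z$ attain $\kappa_W(S)$. Then $X\cap Z$ and $X\setminus Z$ are non-empty and have cut-rank less than $\rho(X)$.
\end{lemma}

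\begin{proof}
The columns $W\setminus S$ lie outside $X\cup Z$ and are independent on the rows $X$. So $\rho(X\cup Z)\ge|W\setminus S|>\rho(Z)$, and submodularity gives $\rho(X\cap Z)<\rho(X)$. The same argument for $\overline Z$ gives $\rho(X\setminus Z)<\rho(X)$. Thus neither set equals $X$, so neither is empty.
\end{proof}

\subsection{Codes and their fundamental graphs}

A \emph{code} is a subspace $C$ of $\F^V$. It is always presented by its generator matrix in reduced row echelon form, which depends only on $C$. Let $B\subseteq V$ be the set of pivot columns, and let $A$ be the $B\times\overline B$ matrix formed by the other columns. The \emph{fundamental graph} $G(C)$ is the bipartite graph between $B$ and $\overline B$ with biadjacency matrix $A$. We write $C|X$ for the projection of $C$ on $X$, and $C_X$ for the space of codewords supported in $X$.

\begin{lemma}[\cite{Oum05}]\label{lem:code}
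In $G(C)$, we have $\rho(X)=\dim C|X-\dim C_X=\dim C|X+\dim C|\overline X-\dim C$.
\end{lemma}

\begin{proof}
The codeword $(y,yA)$ is supported in $X$ exactly when $y$ is supported in $B\cap X$ and $yA$ vanishes on $\overline B\setminus X$. So $\dim C_X=|B\cap X|-\rk A[B\cap X,\overline B\setminus X]$. Adding the same identity for $\overline X$ gives $\dim C_X+\dim C_{\overline X}=\dim C-\rho(X)$. Now use $\dim C|X=\dim C-\dim C_{\overline X}$, for $X$ and for $\overline X$.
\end{proof}

The last expression in the lemma is the connectivity function of the binary matroid represented by $C$. So the rank-width of $G(C)$ is the branch-width of that matroid, up to the conventional additive one. Its linear rank-width is the \emph{trellis state complexity} of $C$, minimized over the orderings of the coordinates. Our lower bounds are proved for fundamental graphs, and so apply to these two parameters as well.

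%----------------------------------------------------------------------
\section{Crossing cuts}\label{sec:cross}

The \emph{atoms} of $X_1,\dots,X_h\subseteq V$ are the maximal sets of vertices that no $X_i$ separates. There may be $2^h$ atoms, so subadditivity gives only an exponential bound on the cut-rank of a union of atoms. This section proves a linear bound.

Call a submodular function $f$ on the subsets of $V$ \emph{normalized} if $f(\emptyset)=f(V)=0$. It may take negative values. Define
\[
c_f(Y)=f(Y)+f(\overline Y),\qquad f^X(Y)=f(Y\cap X)+f(Y\cup X)-f(X).
\]
The function $c_f$ is symmetric, submodular and non-negative. The function $f^X$ is the usual direct sum of the restriction of $f$ to $X$ and its contraction by $X$.

\begin{lemma}\label{lem:sum}
If $f$ is a normalized submodular function, then so is $f^X$. Moreover $c_{f^X}(X)=0$, and $f(Y)-c_f(X)\le f^X(Y)\le f(Y)$ for every $Y$.
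\end{lemma}

\begin{proof}
Both $Y\mapsto f(Y\cap X)$ and $Y\mapsto f(Y\cup X)$ are submodular. The values of $f^X$ at $\emptyset$, $V$, $X$ and $\overline X$ are $0$, $0$, $f(X)$ and $-f(X)$. The upper bound is the submodularity of $f$. For the lower bound, add the two submodular inequalities
\[
f(Y\cup X)+f(Y\cup\overline X)\ge f(Y),\qquad f(Y\cap X)+f(\overline X)\ge f(Y\cup\overline X).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cross}
If $Y$ is a union of atoms of $X_1,\dots,X_h$, then $\rho(Y)\le2\sum_{i=1}^h\rho(X_i)$.
\end{proposition}

\begin{proof}
Let $f_0=\rho$ and $f_i=(f_{i-1})^{X_i}$. By Lemma~\ref{lem:sum}, these functions decrease pointwise, and so do the functions $c_{f_i}$. In particular $c_{f_{i-1}}(X_i)\le2\rho(X_i)$, and the lemma yields
\[
f_h\ge\rho-2\sum_i\rho(X_i).
\]
Also $0\le c_{f_h}(X_i)\le c_{f_i}(X_i)=0$. The zeros of a non-negative symmetric submodular function are closed under complement, union and intersection. Therefore
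\[
0=c_{f_h}(Y)=f_h(Y)+f_h(\overline Y)\ge2\rho(Y)-4\sum_i\rho(X_i).\qedhere
\]
\end{proof}

%----------------------------------------------------------------------
\section{Consensus decompositions}\label{sec:consensus}

Throughout this section $k\ge1$. We let $K$ be the least integer greater than one such that
\[
K\ge100kh,\qquad\text{where } h=\lceil 2\cdot10^4\ln K\rceil.
\]
Then $K\le c'k\log(k+1)$ for an absolute constant $c'$.

\subsection{Signed majority}

Let $X_1,\dots,X_m\subseteq V$, with $m$ odd. Put $x_i(u)=1$ if $u\in X_i$, and $x_i(u)=-1$ otherwise. Let $d(u,v)$ be the fraction of indices $i$ such that $X_i$ separates $u$ and $v$.

\begin{definition}
Let $g_1,\dots,g_m$ be independent uniform signs. The \emph{vote} of a vertex $u$ is $\sum_i g_ix_i(u)$. The \emph{signed majority} on $W\subseteq V$ is the set of vertices of $W$ with a positive vote.
\end{definition}

\begin{lemma}\label{lem:sep}
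There is an absolute constant $m_0$ such that, if $m\ge m_0$, the signed majority separates $u,v\in W$ with probability between $d(u,v)/2-1/100$ and $\sqrt{d(u,v)}+1/100$.
\end{lemma}

\begin{proof}
The two votes are $a+b$ and $a-b$, where $b$ is a sum of $d(u,v)m$ independent signs and $a$ is the sum of the remaining ones. Votes are odd, so they have opposite signs exactly when $|b|>|a|$.

Suppose $m\to\infty$ and $d(u,v)\to\delta$. By the central limit theorem, $(a,b)/\sqrt m$ converges to a pair of independent centred Gaussians with variances $1-\delta$ and $\delta$. So the probability converges to $\frac2\pi\arcsin\sqrt\delta$, which lies between $\delta/2$ and $\sqrt\delta$. Since $[0,1]$ is compact, a single $m_0$ serves for all values of $d(u,v)$.
\end{proof}

\begin{lemma}\label{lem:useful}
Let $|W|=K$ and $m\ge m_0$. Suppose that every $X_i$ is balanced for $W$ and has cut-rank at most $k$. Then the signed majority $S$ on $W$ is useful with probability at least $1/10$.
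\end{lemma}

\begin{proof}
Each $X_i$ separates at least $4K^2/9$ ordered pairs of $W$, so $\sum_{u,v\in W}d(u,v)\ge4K^2/9$. The set $S$ separates $2|S|(K-|S|)$ ordered pairs. By Lemma~\ref{lem:sep},
\[
\E\min(|S|,K-|S|)\ \ge\ \frac{\E\big[|S|(K-|S|)\big]}{K}\ \ge\ \Big(\frac19-\frac1{200}\Big)K\ \ge\ \frac K{10}.
\]

Next we bound $\kappa_W(S)$. A pair with $d(u,v)>10^{-4}$ is left unseparated by $h$ independently sampled sets $X_i$ with probability at most $e^{-h/10^4}\le K^{-2}$. So we can fix $h$ of the sets $X_i$ that together separate all such pairs of $W$. In each of their atoms that meets $W$, fix a representative in $W$. These choices do not depend on the signs. Let $Y$ be the union of the atoms whose representative lies in $S$. By Proposition~\ref{prop:cross}, $\rho(Y)\le2hk\le K/50$.

A vertex $u\in W$ belongs to $(Y\cap W)\triangle S$ only if $S$ separates it from its representative $v$. As $d(u,v)\le10^{-4}$, this has probability at most $1/50$ by Lemma~\ref{lem:sep}. Moving these vertices across the cut gives
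\[
\E\,\kappa_W(S)\le\E\rho(Y)+\E|(Y\cap W)\triangle S|\le K/25.
\]
Thus $\min(|S|,K-|S|)-\kappa_W(S)$ has expectation at least $K/20$. It never exceeds $K/2$, so it is positive with probability at least $1/10$.
\end{proof}

\subsection{The consensus algorithm}

Let $L=\lceil10\ln(4n)\rceil$, and let $m$ be the least odd integer that is at least $\max(m_0,64n^4L^2)$. Algorithm~\ref{alg:consensus} divides $V$ recursively, and consults its input decompositions only through signed majorities. Apart from the signs, all its choices follow fixed deterministic rules.

\begin{algorithm}[h]
\KwIn{A graph $G$, an integer $k$, and rank-decompositions $D_1,\dots,D_m$ of $G$.}
\KwOut{A rank-decomposition of $G$ of width at most $K$, or failure.}
start with the partition $\{V\}$\;
\While{some part $X$ has at least two vertices}{
\eIf{$\rho(X)<K$}{
divide $X$ into its first vertex and the rest\;
}{
let $W\subseteq\overline X$ index a column basis of the matrix defining $\rho(X)$\;
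for each $i$, let $X_i$ be a set displayed by $D_i$ and balanced for $W$\;
draw $L$ independent signed majorities of $X_1,\dots,X_m$ on $W$\;
\lIf{none is useful}{fail}
let $S$ be the first useful one, and compute $Z$ attaining $\kappa_W(S)$\;
divide $X$ into $X\cap Z$ and $X\setminus Z$\;
}
}
\KwRet{the tree of the divisions, with its root suppressed}\;
\caption{Consensus}\label{alg:consensus}
\end{algorithm}

\begin{theorem}\label{th:consensus}
Algorithm~\ref{alg:consensus} runs in polynomial time. If $D_1,\dots,D_m$ have width at most $k$, then with probability at least $1/2$ over its random signs, both of the following hold:
\begin{enumerate}
\item it returns a rank-decomposition $D$ of width at most $K$;
\item with the same signs, it returns the same $D$ whenever any one $D_j$ is replaced by any other rank-decomposition of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $n-1$ divisions, each taking polynomial time. Every part has cut-rank at most $K$. In the first branch this is because removing a vertex adds at most one, and in the second it is Lemma~\ref{lem:OS}. Hence $|W|=\rho(X)=K$ in the second branch. By Lemma~\ref{lem:useful}, the probability of failure is at most $n(9/10)^L\le1/4$.

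The run computes at most $n^2L$ votes. Conditioned on the earlier divisions, each vote is a sum of $m$ independent uniform signs, so it equals $\pm1$ with probability at most $2/\sqrt m$. Hence, except with probability $2n^2L/\sqrt m\le1/4$, all votes have absolute value at least three.

Suppose that this is so and that the run does not fail. Replace one $D_j$. As long as the two runs have made the same divisions, they choose the same $X$, the same $W$, and the same $X_i$ for $i\ne j$. Each vote then changes by at most two and keeps its sign. So the signed majorities coincide, and the next division is the same. By induction the outputs are equal.
\end{proof}

\subsection{Witness-preserving reductions}

\begin{definition}
A \emph{witness-preserving} (or \emph{Levin}) \emph{reduction to rank-width with gap $f$} consists of three polynomial-time algorithms:
\begin{enumerate}
\item the first maps a Boolean circuit $\varphi$ to a graph $G$ and an integer $k\ge1$;
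\item the second maps $\varphi$ and any satisfying assignment to a rank-decomposition of $G$ of width at most $k$;
\item the third maps $\varphi$ and any rank-decomposition of $G$ of width at most $f(k)$ to a satisfying assignment.
\end{enumerate}
\end{definition}

We need the following classical result; see~\cite[Chapter~6]{Gol04} for the stateless form.

\begin{theorem}[\cite{Rom90}]\label{th:sign}
If one-way functions exist, then there is a stateless signature scheme with the following property. No probabilistic polynomial-time algorithm, given the public key and signatures of messages of its choice, produces a valid signature of another message with non-negligible probability.
\end{theorem}

\begin{theorem}\label{th:barrier}
If one-way functions exist, then there is no witness-preserving reduction to rank-width with gap $f(k)=c'k\log(k+1)$.
\end{theorem}

\begin{proof}
Suppose there is one. We construct a forger for the scheme of Theorem~\ref{th:sign}. Given a public key with security parameter $\ell$, let $\varphi$ be the verification circuit. Its satisfying assignments are the pairs formed by an $\ell$-bit message and a valid signature of that message. Compute $G$ and $k$ from $\varphi$. The corresponding number $m$ is polynomial in $\ell$, so for large $\ell$ we may regard $1,\dots,m$ as messages.

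The forger picks $j\in\{1,\dots,m\}$ uniformly, and requests a signature of each $i\ne j$ in this range. It turns each signed message $i$ into a decomposition $D_i$ of width at most $k$, and fills position $j$ with a copy of one of these. It runs Algorithm~\ref{alg:consensus}, and converts the result into a satisfying assignment of $\varphi$, which it outputs.

For the analysis, imagine that all $m$ messages have been signed, and that Algorithm~\ref{alg:consensus} is run on all $m$ resulting decompositions with the same signs. The scheme is stateless, so this imaginary run is independent of $j$. With probability at least $1/2$, it satisfies both conclusions of Theorem~\ref{th:consensus}. Its output is then converted into a valid signature of some message $\mu$, and the forger outputs this same signed message whatever the value of $j$. This is a forgery if $\mu\notin\{1,\dots,m\}$ or $\mu=j$. So the forger succeeds with probability at least $1/(2m)$, a contradiction.
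\end{proof}

The theorem says nothing about reductions that do not translate witnesses, or that randomly discard most of them. The reduction developed next is of a different kind: it compares probability distributions.

%----------------------------------------------------------------------
\section{An incremental construction of pseudorandom codes}\label{sec:construction}

\subsection{Interleaved decoding}

The $M$ factors of the space $(\F^w)^M$ are called \emph{blocks}. Positive integers $(t,q,M,w,d)$ are \emph{admissible} if
\[
q\le t/6,\qquad M\ge6t,\qquad Mw/3\le d\le2Mw/3.
\]

\begin{definition}
For admissible parameters, a \emph{uniform instance} is a uniformly random $d$-dimensional subspace of $(\F^w)^M$. A \emph{planted instance} is obtained by three successive uniform choices: a set of $t$ blocks; a $qw$-dimensional subspace $E$ supported on these blocks; and a $d$-dimensional subspace containing $E$. Only the last subspace is revealed.
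\end{definition}

In coding terms, take a random code of dimension $d-qw$ and transmit $qw$ random codewords. Let the same $t$ bursts of length $w$ corrupt all of them, with independent uniform errors. The code and the received words span a planted instance. If the received words are replaced by random words, they span a uniform instance. Both statements hold up to a rank deficiency of probability $2^{-\Omega(t)}$. So distinguishing the two kinds of instance solves the decision version of decoding a random interleaved code. For $q=w=1$ that problem is LPN with $t$ noisy positions, and for $q=1$ it is LPN over the ring of $w\times w$ matrices.

\begin{hypothesis}\label{hyp}
There is $\varepsilon\in(0,1/6]$ such that the following holds for all large $t$. For all admissible parameters with $q=\lfloor\varepsilon t\rfloor$ and $Mw\le2^{t^\varepsilon}$, every circuit of size at most $2^{t^\varepsilon}$ has advantage less than $2^{-t^\varepsilon}$ on uniform and planted instances.
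\end{hypothesis}

The following is evidence for the hypothesis, not a proof. Interleaved codes can be decoded by linear algebra when the number of received words reaches the size of the error support~\cite{MK90}. Here it is at most an $\varepsilon$ fraction of that size. In this range, the generic decoders studied for $w=1$ rest on guessing part of the support~\cite{PHL22}. The basic attack picks at most a $1-d/(Mw)\le2/3$ fraction of the blocks and looks for codewords supported there. It needs to miss no more than about $q\le t/6$ of the hidden blocks, whereas it misses at least $t/3$ on average. So it needs $2^{\Omega(t)}$ trials, far more than the hypothesis asserts.

\subsection{Frames}

Fix $t$, $q$ and $T\ge1$ with $1\le q\le t/6$, and let $|V|=n=(8t)^T$.

\begin{definition}
A \emph{frame} $\Phi$ is a partition of $V$ into \emph{pieces}, with subspaces $Z_P\subseteq Y_P\subseteq\F^P$ for each piece $P$. The \emph{thickness} of $P$ is $\dim Y_P/Z_P$. Put $Z=\bigoplus_PZ_P$ and $Y=\bigoplus_PY_P$. A code $C$ \emph{fits} the frame if $Z\subseteq C\subseteq Y$ and $\dim C=n/2$. The uniform distribution on the fitting codes is denoted by $\U(\Phi)$.
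\end{definition}

\begin{remark}\label{rem:thick}
If $C$ fits a frame, then the cut-rank in $G(C)$ of each piece is at most its thickness.
\end{remark}

This follows from Lemma~\ref{lem:code}, since $C|P\subseteq Y_P$ and $C_P\supseteq Z_P$.

To \emph{merge} pieces is to replace them by their union, equipped with the direct sums of their subspaces. Thicknesses add up, and $\U(\Phi)$ is unchanged. The \emph{dual} frame has the same pieces, with the subspaces $Y_P^\perp\subseteq Z_P^\perp$. A code fits a frame exactly when its orthogonal complement fits the dual frame.

\subsection{Steps and rounds}

The construction keeps a \emph{pool} of pieces of a common thickness $w$. A \emph{step} removes $t$ uniformly chosen pieces from the pool and merges them into a piece $P$. It then does one of two things:
\begin{itemize}
\item a \emph{primal step} replaces $Z_P$ by a uniformly random subspace between $Z_P$ and $Y_P$ of dimension $\dim Z_P+qw$;
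\item a \emph{dual step} replaces $Y_P$ by a uniformly random subspace between $Z_P$ and $Y_P$ of dimension $\dim Y_P-qw$.
\end{itemize}
In both cases $P$ ends with thickness $(t-q)w$. A dual step is a primal step performed on the dual frame.

\begin{algorithm}[h]
\KwIn{A frame with $M$ pieces of thickness $w$, where $8t$ divides $M$.}
\KwOut{A frame with $M/(8t)$ pieces of thickness $(8t-2q)w$.}
put all the pieces in the pool\;
perform $M/(8t)$ primal steps, then $M/(8t)$ dual steps\;
merge the pieces in groups, each made of one piece from a primal step, one piece from a dual step, and $6t$ pieces left in the pool\;
\caption{One round}\label{alg:round}
\end{algorithm}

Algorithm~\ref{alg:over} starts from the frame whose pieces are the singletons, with $Z=0$ and $Y=\F^V$. It performs rounds $j=0,\dots,T-1$, and draws $C$ from $\U(\Phi)$ for the final frame $\Phi$. Put $M_j=(8t)^{T-j}$ and $w_j=(8t-2q)^j$.

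\begin{invariant}\label{inv}
Round $j$ starts with $M_j$ pieces of thickness $w_j$, and with
\[
n/2-\dim Z=\dim Y-n/2=M_jw_j/2.
\]
Throughout the round, both differences stay between $23M_jw_j/48$ and $M_jw_j/2$, and the pool has between $3M_j/4$ and $M_j$ pieces.
\end{invariant}

\begin{proof}
The first assertion holds for $j=0$. During round $j$, the primal steps lower the first difference by $M_jw_jq/(8t)\le M_jw_j/48$ in total. The dual steps lower the second by the same amount. Both end at $M_jw_j(1-q/(4t))/2=M_{j+1}w_{j+1}/2$. The steps remove $M_j/4$ pieces from the pool.
\end{proof}

In particular, every frame in the construction has fitting codes. The total number of steps is $\sum_{j<T}M_j/(4t)\le n$.

%----------------------------------------------------------------------
\section{A step-by-step hardness analysis}\label{sec:analysis}

We first show that the initial and final distributions have very different widths. We then show that any circuit which notices this must notice a single step.

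\subsection{Bounding the widths}

\begin{lemma}\label{lem:small}
Every output of Algorithm~\ref{alg:over} has linear rank-width at most $2w_T=2n(1-q/(4t))^T$.
\end{lemma}

\begin{proof}
Say that the pieces present at the start of round $j$ have \emph{level} $j$, and that $V$ has level $T$. As $Z$ only grows and $Y$ only shrinks, the final code fits all the earlier frames. So by Remark~\ref{rem:thick}, each piece of level $j$ has cut-rank at most $w_j$.

Each piece of level $j+1$ is the union of $8t$ pieces of level $j$. Order $V$ so that the pieces of every level are intervals. A proper prefix is then a disjoint union of pieces, fewer than $8t$ from each level $j<T$. By subadditivity, its cut-rank is at most
\[
8t\sum_{j<T}w_j\le\frac{8t\,w_T}{8t-2q-1}\le2w_T.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
If $C$ is a uniformly random code of dimension $n/2$, then $G(C)$ has rank-width at least $n/4$ with probability $1-o(1)$.
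\end{lemma}

\begin{proof}
Consider a uniform $a\times b$ matrix with $a\le b$. If its rank is at most $a-s$, then some $a-s$ rows span the other $s$ rows. This has probability at most $2^a2^{-s^2}$. The same bound applies to the transpose.

Now $C$ is the row space of a uniform $(n/2)\times n$ matrix conditioned on having full rank, an event of probability at least $1/2$. Take $s=\lceil n/24\rceil$ and a union bound over the $2^n$ sets of columns. With probability $1-o(1)$, every $X\subseteq V$ satisfies $\dim C|X\ge\min(|X|,n/2)-n/24$.

By Remark~\ref{rem:balanced}, every rank-decomposition displays a set $X$ with $n/3\le|X|\le n/2$. Lemma~\ref{lem:code} then gives $\rho(X)\ge|X|-n/12\ge n/4$.
\end{proof}

\subsection{Bounding the effect of one step}

\begin{lemma}\label{lem:step}
Fix a frame $\Phi$ and a pool that occur just before some step of the construction, and let $\Phi'$ be the random frame after that step. Suppose a circuit of size $s$ has advantage $\delta$ on $\U(\Phi)$ and $\U(\Phi')$, the latter averaged over $\Phi'$. Then for some admissible parameters $(t,q,M,w,d)$ with $Mw\le n$, a circuit of size $s+n^{O(1)}$ has advantage at least $\delta-2^{1-t}$ on uniform and planted instances.
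\end{lemma}

\begin{proof}
Duality exchanges the two differences in Invariant~\ref{inv}, and orthogonal complements can be computed in polynomial time. So we may assume that the step is primal.

Suppose it belongs to round $j$. Let $w=w_j$, let $M$ be the number of pieces in the pool, and let $r=\dim Y-n/2$ and $d=Mw-r$. Since $M_j\ge8t$, Invariant~\ref{inv} gives $M\ge6t$ and $23/48\le r/(Mw)\le2/3$. So the parameters are admissible. Using $q\le t/6\le M_j/48$, we also have
\begin{equation}\label{eq:slack}
Mw-qw-r\ \ge\ \Big(\frac34-\frac1{48}-\frac12\Big)M_jw\ \ge\ t.
\end{equation}

Write $Q=Y/Z=Q_0\oplus Q_1$, where $Q_0$ is the sum of the spaces $Y_P/Z_P$ over the pool, and $Q_1$ is the sum over the other pieces. Choosing bases identifies $Q_0$ with $(\F^w)^M$, one block for each piece. The codes fitting $\Phi$ correspond to the subspaces $N$ of $Q$ of codimension $r$. Under $\U(\Phi)$, the subspace $N$ is uniform. Under $\U(\Phi')$, it is uniform subject to containing a random subspace $E\subseteq Q_0$, and $E$ is distributed exactly as in a planted instance.

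Given an instance $N_0\subseteq Q_0$, write it as the kernel of a surjective map $H_0:Q_0\to\F^r$. Choose a uniformly random linear map $H_1:Q_1\to\F^r$, and put
\[
N=\{(x_0,x_1)\in Q_0\oplus Q_1: H_0x_0+H_1x_1=0\}.
\]
The new circuit runs the given circuit on the preimage of $N$ in $Y$.

Call a subspace $N$ of codimension $r$ \emph{transversal} if $N+Q_0=Q$, that is, if $N\cap Q_0$ has codimension $r$ in $Q_0$. The maps $H_1$ are in bijection with the transversal subspaces that meet $Q_0$ in $N_0$, and their number does not depend on $N_0$. Hence a uniform instance produces a uniform transversal subspace. For each fixed $E$, a planted instance produces a uniform transversal subspace containing $E$.

It remains to remove the conditioning on transversality. Fix $E$, taking $E=0$ in the uniform case, and let $N$ be uniform among the subspaces of codimension $r$ that contain $E$. It fails to be transversal exactly when one of the $2^r-1$ non-zero linear forms vanishing on $N$ also vanishes on $Q_0$. By symmetry, a random one of these forms is a uniform non-zero form on $Q/E$. It vanishes on $Q_0/E$ with probability at most $2^{-\dim Q_0/E}$. By~\eqref{eq:slack}, the failure probability is at most $2^{r-(Mw-qw)}\le2^{-t}$. So each of the two acceptance probabilities changes by at most $2^{-t}$.
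\end{proof}

\subsection{Summing over the steps, and the inapproximability of rank-width}

The next proposition is the reduction itself. It uses no hypothesis.

\begin{proposition}\label{prop:reduction}
Let $1\le q\le t/6$, and let $n=(8t)^T$ be sufficiently large. Consider a circuit of size $s$ on $n$-vertex bipartite graphs. Suppose it accepts with probability at least $2/3$ when the linear rank-width is at most $2n(1-q/(4t))^T$, and with probability at most $1/3$ when the rank-width is at least $n/4$. Then for some admissible parameters $(t,q,M,w,d)$ with $Mw\le n$, a circuit of size $s+n^{O(1)}$ has advantage at least $1/(4n)-2^{1-t}$ on uniform and planted instances.
\end{proposition}

\begin{proof}
Let $p_i$ be the probability that the circuit accepts $G(C)$, where $C$ is drawn from $\U(\Phi)$ and $\Phi$ is the random frame after $i$ steps. By Lemma~\ref{lem:large}, $p_0\le1/3+o(1)$. By Lemma~\ref{lem:small}, the last $p_i$ is at least $2/3$. There are at most $n$ steps, so $p_{i+1}-p_i\ge1/(4n)$ for some $i$. Merging does not affect these probabilities. By averaging, we can fix the frame and the pool just before step $i+1$ while keeping this difference. Now apply Lemma~\ref{lem:step}.
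\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Assume Hypothesis~\ref{hyp}. There is a constant $c>0$ such that no randomized polynomial-time algorithm distinguishes $n$-vertex bipartite graphs of linear rank-width at most $n^{1-2c/\log\log n}$ from those of rank-width at least $n/4$. Consequently, none of rank-width, linear rank-width, the branch-width of binary matroids, and the trellis state complexity of binary codes can be approximated within a factor $n^{c/\log\log n}$ in randomized polynomial time.
\end{theorem}

\begin{proof}
Let $t$ be large, $q=\lfloor\varepsilon t\rfloor$, $T=\lfloor t^{\varepsilon/2}\rfloor$ and $n=(8t)^T$. Then $\log\log n\ge\log T\ge(\varepsilon/3)\log(8t)$, and so
\[
T=\frac{\log n}{\log(8t)}\ge\frac{\varepsilon\log n}{3\log\log n}.
\]
With $c=\varepsilon^2/60$, it follows that
\[
2n\Big(1-\frac q{4t}\Big)^T\le2n\,e^{-\varepsilon T/8}\le n^{1-2c/\log\log n}.
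\]
Suppose the distinguishing algorithm exists. Proposition~\ref{prop:reduction} then gives a circuit of size $n^{O(1)}$ with advantage at least $1/(4n)-2^{1-t}$, for admissible parameters with $Mw\le n$. But $\log n=O(t^{\varepsilon/2}\log t)=o(t^\varepsilon)$, so this contradicts Hypothesis~\ref{hyp} for large $t$.

For the last assertion, the ratio between the two thresholds is $n^{2c/\log\log n}/4$, which grows faster than $n^{c/\log\log n}$. Rank-width is at most linear rank-width, and Lemma~\ref{lem:code} identifies them with the other two parameters.
\end{proof}

Much less interleaving is enough to exclude polylogarithmic ratios, provided the assumed hardness is exponential.

\begin{corollary}
Assume the variant of Hypothesis~\ref{hyp} with $q=\lceil\log^3t\rceil$, and with $\varepsilon t$ in place of $t^\varepsilon$. Then rank-width has no randomized polynomial-time $(\log n)^{O(1)}$-approximation.
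\end{corollary}

\begin{proof}
Take $T=\lfloor t/\log^{3/2}t\rfloor$ in Proposition~\ref{prop:reduction}. Then $\log n=o(t)$, as the variant requires. The ratio between the two thresholds is at least $e^{qT/(4t)}/8=2^{\Omega(\log^{3/2}t)}$. Since $\log\log n\le\log t$, this exceeds every fixed power of $\log n$.
\end{proof}

Two limitations remain. First, a round multiplies the number of vertices by $8t$ but gains only a constant factor, and $t$ must exceed $\log n$. This is the source of the $\log\log n$ in the exponent, and we do not know how to reach a ratio $n^{c}$. Second, the argument gives nothing for $q=1$, the case closest to standard LPN: fewer than $t$ rounds are affordable, and each gains only a factor $1-1/(4t)$. It would be valuable to weaken the hypothesis. By Theorem~\ref{th:barrier}, however, a witness-preserving reduction cannot replace it by $\mathrm{P}\ne\mathrm{NP}$ unless one-way functions fail to exist.

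%----------------------------------------------------------------------
\end{document}
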